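\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A greedy strategy for Picker-Chooser fixed graph games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bednarska-Bzd\k{e}ga, Hefetz and \L uczak conjectured that the number of copies of a fixed graph $H$ which can be forced in a biased Picker-Chooser game on $K_n$ has the order predicted by the random graph. They proved this for trees and for cliques other than $K_5$, and Nenadov later proved it for every $H$. We give a short elementary proof for every $H$, which consists of a greedy strategy, a telescoping sum and the usual second moment estimate.
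\end{abstract}

\section{Introduction} \label{sec::intro}

Waiter-Client games were introduced by Beck~\cite{Beck}, who called the players Picker and Chooser. Such a game is specified by a finite set $X$ (the \emph{board}), a family $\F$ of subsets of $X$ (the \emph{winning sets}) and a positive integer $b$ (the \emph{bias}). In a round of the $(b:1)$ game $(X,\F)$, Waiter offers $b+1$ \emph{free} elements, that is, elements which have not been offered before. Client takes one of them and Waiter receives the rest. Once fewer than $b+1$ elements are free, they are handed to Waiter and the game ends. Waiter wants Client's final set to contain many winning sets, and Client wants it to contain few. Their number under optimal play is the \emph{value} of the game.

Client collects about a $1/(b+1)$ fraction of the board, so it is natural to compare his set with a random set of this density. We do so for the \emph{$H$-game}, in which the board is $E(K_n)$ and the winning sets are the copies of a fixed graph $H$. Its value is denoted by $S(H,n,b)$. The relevant parameter is the maximum density
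$$
m(H) = \max \left\{ \frac{e(H')}{v(H')} : H' \subseteq H,\ v(H') \geq 1 \right\},
$$
since $n^{-1/m(H)}$ is the threshold for the appearance of $H$ in $G(n,p)$ (see~\cite[Chapter 3]{JLR}). Bednarska-Bzd\k{e}ga, Hefetz and \L uczak~\cite{BHL} observed that Client can do as well as the random graph suggests.

\begin{theorem}[\cite{BHL}] \label{th::upper}
Let $H$ be a graph with at least one edge and let $n$ and $b$ be positive integers.
\begin{description}
\item[(i)] $S(H,n,b) \leq n^{v(H)} (b+1)^{-e(H)}$.
\item[(ii)] If $b \geq n^{1/m(H)}$, then $S(H,n,b) = 0$.
\end{description}
\end{theorem}

They conjectured that Waiter can match this bound up to a constant factor~\cite[Conjecture 1.4]{BHL}, and Nenadov~\cite{N1} confirmed the conjecture. The aim of this paper is to give a simpler proof of that result.

\begin{theorem}[\cite{N1}] \label{th::main}
For every graph $H$ with at least one edge there are constants $c, \alpha > 0$ such that, whenever $1 \leq b \leq c \cdot n^{1/m(H)}$,
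$$
\alpha \, n^{v(H)} (b+1)^{-e(H)} \leq S(H,n,b) \leq n^{v(H)} (b+1)^{-e(H)} \,.
$$
\end{theorem}

The three main results of~\cite{BHL}, Theorems 1.5--1.7 there, are contained in the next statement. For $K_5$ and the full range of $b$, the theorem in~\cite{BHL} asserts only that the value is positive. Below, $m_2(H)$ is the maximum of $(e(H')-1)/(v(H')-2)$ over all $H' \subseteq H$ with $v(H') \geq 3$.

\begin{corollary} \label{cor::cases}
For a suitable $c = c(H) > 0$ we have $S(H,n,b) = \Theta \left( n^{v(H)} (b+1)^{-e(H)} \right)$ in each of the following cases.
\begin{description}
\item[(i)] $H = K_k$, where $k \geq 3$, and $1 \leq b \leq c \cdot n^{2/(k-1)}$.
\item[(ii)] $H$ is a tree on $k \geq 2$ vertices and $1 \leq b \leq c \cdot n^{k/(k-1)}$.
\item[(iii)] $H$ has at least three non-isolated vertices and $1 \leq b \leq c \cdot n^{1/m_2(H)}$.
\end{description}
\end{corollary}

Let us recall the earlier proofs. For cliques, the argument in~\cite{BHL} uses Talagrand's inequality to force many well separated copies of a suitable spanning subgraph, and then completes them. The proof in~\cite{N1} adds the edges of $H$ one at a time. To keep the partial copies well distributed, its induction also carries upper bounds on the number of copies of every induced subgraph and of every graph formed by two overlapping copies. Each step must locate many useful pairs, discard those which endanger these bounds, and select further among the rest as the play goes on.

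Recently Nenadov~\cite{N2} proved a far more general theorem: Waiter can force any non-trivial increasing property with threshold $p_c$, provided that $b+1 \leq 1/(128 p_c)$. Together with subgraph counts in $G(n,p)$, this also yields Theorem~\ref{th::main}. There Waiter keeps the success probability of a random completion of the position above $1/2$. The work lies in finding an offer for which every reply gains more than the rejected elements lose. This is done with the Poincar\'e inequality, a dyadic decomposition of the influences, an estimate for the conditioned measure and a random selection argument.

Our strategy also evaluates a position by a random completion, but it needs neither a search for a balanced offer nor any control of the structure of Client's graph. Waiter plays on a blow-up of $H$, whose edges fall into $e(H)$ parts, and deals with one part at a time. He regards the later parts as random and counts copies of $H$ only up to a cap $t$. A copy uses just one edge of the current part, so the expected capped count has diminishing returns on that part. For such a function it is enough to offer the $b+1$ free edges which would increase it the most. The distribution of the copies enters only once, through a second moment in a truly random graph.

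Several ingredients are borrowed. Blow-ups are used in both~\cite{BHL} and~\cite{N1}, and offering edges in decreasing order of a fixed weight appears in the treatment of triangles in~\cite[Section 6]{BHL}. The proof of Lemma~\ref{lem::greedy} combines the basic inequality behind the greedy algorithm of Nemhauser, Wolsey and Fisher~\cite{NWF} with the shift by one round which is familiar from round-robin allocation in fair division (see~\cite[Corollary 3.2]{MSST} for the submodular case). Exchanging one part at a time is the standard hybrid argument. None of these results is assumed below.

\subsection{Notation and terminology}

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $H[U]$ for the subgraph induced on $U$. Copies of $H$ are counted as subgraphs. Two copies which differ only in their isolated vertices have the same edge set, so we allow a family of winning sets to have repeated members and count them with multiplicity. A \emph{$p$-random subset} of a set contains each element independently with probability $p$.

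For a function $f : 2^X \to {\mathbb R}$, the \emph{gain} of $x \in X$ with respect to $A \subseteq X$ is
$$
g_A(x) = f(A \cup \{x\}) - f(A) \,.
$$
We call $f$ \emph{monotone submodular} if $0 \leq g_B(x) \leq g_A(x)$ for all $A \subseteq B \subseteq X$ and $x \in X$. An average of such functions is again monotone submodular.

Section~\ref{sec::client} contains the standard proof of Theorem~\ref{th::upper}. Waiter's strategy, which is the new part of the argument, is given in Section~\ref{sec::greedy}. In Section~\ref{sec::prob} we estimate the second moment, and in Section~\ref{sec::games} we deduce Theorem~\ref{th::main} and Corollary~\ref{cor::cases}.

\section{Client's strategy} \label{sec::client}

The upper bound comes from the potential method of Erd\H{o}s and Selfridge~\cite{ES}; see also~\cite[Proposition 2.1]{BHL} and~\cite{N2}. We include the proof for completeness.

\begin{proposition} \label{prop::client}
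The value of the $(b:1)$ game $(X,\F)$ is at most $\sum_{A \in \F} (b+1)^{-|A|}$.
\end{proposition}

\begin{proof}
Give a winning set $A$ weight $0$ if Waiter owns one of its elements, and otherwise weight $(b+1)^{-j}$, where $j$ is the number of its free elements. Consider an offer. If it misses $A$, the weight of $A$ does not change. If it contains exactly one element of $A$, then one reply multiplies the weight by $b+1$ and the other $b$ replies make it $0$. If it contains more, every reply makes the weight $0$. Averaging over the replies, we see that Client can always keep the total weight from increasing. Handing the last elements to Waiter does not increase it either. The total weight is initially the sum in the statement, and at the end it is the number of winning sets contained in Client's set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::upper}]
Part (i) follows since $K_n$ contains at most $n^{v(H)}$ copies of $H$. For (ii), take $H' \subseteq H$ with $e(H')/v(H') = m(H)$. By (i) we have $S(H',n,b) \leq n^{v(H')} (b+1)^{-e(H')} < 1$, so Client can avoid $H'$, and hence $H$.
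\end{proof}

\section{Greedy Offer Theorem} \label{sec::greedy}

We first show that, for a bounded monotone submodular payoff, Waiter can make Client's set almost as good as a sparse random set.

\begin{lemma} \label{lem::greedy}
Let $f : 2^X \to [0,t]$ be monotone submodular and let $R$ be a $p$-random subset of $X$. In the $(b:1)$ game on $X$, Waiter can ensure that Client's final set $C$ satisfies
$$
f(C) \geq \E f(R) - pbt \,.
$$
\end{lemma}

\begin{proof}
In every round Waiter offers the $b+1$ free elements of largest gain with respect to Client's current set, breaking ties arbitrarily. Suppose that the game lasts $r \geq 0$ rounds. Let $A_j$ be Client's set after $j$ rounds, so that $A_0 = \emptyset$ and $A_r = C$. Let $W_j$ be the set Waiter receives in round $j$, and let $W_{r+1}$ be the set handed to him at the end. Each $W_j$ has at most $b$ elements.

If $x \in W_{j+1}$, where $1 \leq j \leq r$, then $x$ was free but not offered in round $j$. Its gain at that time was therefore at most the gain of the element Client took. Gains can only decrease, so
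$$
g_C(x) \leq g_{A_{j-1}}(x) \leq f(A_j) - f(A_{j-1}) \,.
$$
For $x \in W_1$ we use the trivial bound $g_C(x) \leq t - f(C)$, and for $x \in C$ we have $g_C(x) = 0$. Summing over the board gives
\begin{equation} \label{eq::gains}
\sum_{x \in X} g_C(x) \leq b \big( t - f(C) \big) + b \sum_{j=1}^{r} \big( f(A_j) - f(A_{j-1}) \big) = b \big( t - f(\emptyset) \big) \leq bt \,.
\end{equation}
On the other hand, adding the elements of $R$ to $C$ one at a time shows that
$$
f(R) \leq f(C \cup R) \leq f(C) + \sum_{x \in R} g_C(x) \,.
$$
Taking the expectation over $R$, with $C$ fixed, and using~\eqref{eq::gains}, we get $\E f(R) \leq f(C) + pbt$.
\end{proof}

When the board is divided into parts and each winning set meets each part once, the lemma can be applied to the parts in turn.

\begin{theorem} \label{th::greedy}
Let $X_1, \ldots, X_k$ be disjoint subsets of $X$, and suppose that every member of $\F$ consists of one element from each $X_i$. Let $Y$ be the number of members of $\F$ contained in a $p$-random subset of $X_1 \cup \cdots \cup X_k$. Then, for every $t > 0$, the value of the $(b:1)$ game $(X,\F)$ is at least
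$$
\E \min\{Y,t\} - kpbt \,.
$$
\end{theorem}

\begin{proof}
For $A \subseteq X$, let $h(A)$ be the minimum of $t$ and the number of winning sets contained in $A$. Let $R_1, \ldots, R_k$ be independent $p$-random subsets of $X_1, \ldots, X_k$. They are not sampled during the game and serve only to define expectations.

Waiter plays in $k$ stages, and arbitrarily afterwards. In Stage $i$ he offers elements of $X_i$ until at most $b$ of them remain free. Let $C_i$ be the set Client takes in this stage, and for $0 \leq i \leq k$ put
$$
\Phi_i = \E \, h(C_1 \cup \cdots \cup C_i \cup R_{i+1} \cup \cdots \cup R_k) \,.
$$
Then $\Phi_0 = \E \min\{Y,t\}$, and Client's final set contains at least $\Phi_k$ winning sets. So it suffices to show that Waiter can ensure $\Phi_i \geq \Phi_{i-1} - pbt$ in Stage $i$.

When this stage begins, the sets $C_1, \ldots, C_{i-1}$ are fixed and all of $X_i$ is free. Let
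$$
D = C_1 \cup \cdots \cup C_{i-1} \cup R_{i+1} \cup \cdots \cup R_k \,,
$$
and define $f : 2^{X_i} \to [0,t]$ by $f(A) = \E \, h(A \cup D)$. Fix an outcome of $D$, and for $x \in X_i$ let $w(x)$ be the number of winning sets contained in $\{x\} \cup D$. Every winning set has exactly one element in $X_i$, so for $A \subseteq X_i$ we have
$$
h(A \cup D) = \min\{w(A), t\}, \qquad \text{where } w(A) = \sum_{x \in A} w(x) \,.
$$
For this function of $A$, the gain of an element $x \notin A$ is $\min \{ w(x), \max\{t - w(A), 0\} \}$, which is non-negative and does not increase as $A$ grows. The function is thus monotone submodular, and so is its average $f$. Applying Lemma~\ref{lem::greedy} on the board $X_i$, Waiter ensures that
\[
\Phi_i = f(C_i) \geq \E f(R_i) - pbt = \Phi_{i-1} - pbt \,. \qedhere
\]
\end{proof}

\section{A probabilistic tool} \label{sec::prob}

Let $H$ be a graph on $\{1, \ldots, v\}$. Its \emph{$s$-blow-up} has disjoint vertex classes $V_1, \ldots, V_v$ of size $s$ and, for every $ij \in E(H)$, the set $X_{ij}$ of all edges between $V_i$ and $V_j$. Each tuple $(x_1, \ldots, x_v) \in V_1 \times \cdots \times V_v$ determines a \emph{canonical copy} of $H$, whose edges are the pairs $x_i x_j$ with $ij \in E(H)$. The only fact we need about random graphs is the following form of the textbook second moment calculation.

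\begin{lemma} \label{lem::moment}
Suppose that $0 < p \leq 1$ and $s p^{m(H)} \geq 1$. Let $Y$ count the canonical copies of $H$ in a $p$-random subset of the edges of the $s$-blow-up, and let $\mu = \E Y = s^v p^{e(H)}$. Then, for $t = 2^v \mu$,
$$
\E \min\{Y,t\} \geq 3\mu/4 \,.
$$
\end{lemma}

\begin{proof}
For $U \subseteq V(H)$, at most $s^{2v - |U|}$ ordered pairs of tuples agree precisely on the coordinates in $U$. The two copies in such a pair share $e(H[U]) \leq m(H) |U|$ edges. Hence
$$
\E Y^2 \leq \sum_{U \subseteq V(H)} s^{2v - |U|} \, p^{2e(H) - e(H[U])} \leq \mu^2 \sum_{U \subseteq V(H)} \left( s p^{m(H)} \right)^{-|U|} \leq 2^v \mu^2 = t \mu \,.
$$
The quantity $y - y^2/(4t)$ is at most $y$, and it is at most $t$ because $(y - 2t)^2 \geq 0$. Therefore $\E \min\{Y,t\} \geq \mu - \E Y^2/(4t) \geq 3\mu/4$.
\end{proof}

\section{Fixed graph games} \label{sec::games}

It remains to choose the parameters.

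\begin{proof}[Proof of Theorem~\ref{th::main}]
The upper bound is Theorem~\ref{th::upper}(i). For the lower bound, write $v = v(H)$, $k = e(H)$ and $m = m(H)$, and set
$$
K = 2^{v+2} k \,, \qquad c = \frac{1}{2K (2v)^{1/m}} \,, \qquad p = \frac{1}{K(b+1)} \,, \qquad s = \lfloor n/v \rfloor \,.
$$
If $1 \leq b \leq c \cdot n^{1/m}$, then $1 \leq p^{-m} \leq (2Kb)^m \leq n/(2v)$. In particular $n \geq 2v$, so $s \geq n/(2v)$ and $s p^m \geq 1$.

Fix an $s$-blow-up of $H$ in $K_n$. Each canonical copy consists of one edge from each of the $k$ disjoint sets $X_{ij}$, so Theorem~\ref{th::greedy} applies to the family of canonical copies on the board $E(K_n)$. Take $\mu = s^v p^k$ and $t = 2^v \mu$. Then $kpbt \leq kt/K = \mu/4$, and Lemma~\ref{lem::moment} gives
$$
S(H,n,b) \geq \frac{3\mu}{4} - \frac{\mu}{4} = \frac{s^v p^k}{2} \geq \frac{1}{2 (2v)^v K^k} \cdot n^v (b+1)^{-k} \,.
$$
This is the required bound, with $\alpha = 1/\big(2 (2v)^v K^k\big)$.
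\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::cases}]
Parts (i) and (ii) hold because $m(K_k) = (k-1)/2$ and $m(T) = (k-1)/k$ for every tree $T$ on $k$ vertices. For (iii) it suffices to check that $m_2(H) \geq m(H)$. Some subgraph $H'$ with at least three vertices attains $m(H)$. Indeed, this is automatic if $m(H) > 1/2$; otherwise the edges of $H$ form a matching of size at least two, and we take two of them. Since $2e(H') \geq v(H')$, we have $m_2(H) \geq (e(H')-1)/(v(H')-2) \geq e(H')/v(H') = m(H)$.
\end{proof}

We close with a remark on the scope of the method. The error term in Theorem~\ref{th::greedy} is proportional to the number of parts. This costs only a constant when $H$ is fixed, but it means that the argument does not recover the general theorem of~\cite{N2}, whose constant is independent of the size of the winning sets.

\end{document}
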